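\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\HH}{{\bf H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Complex structures on four-dimensional solvmanifolds]
{Complex structures on four-dimensional solvmanifolds: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Hasegawa's theorem, which lists the complex surfaces
diffeomorphic to solvmanifolds and shows that their complex structures are
left-invariant. We use neither the Enriques--Kodaira classification nor the
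theorems of Inoue and Bogomolov on surfaces of class VII. We also show that a
secondary Kodaira surface is a solvmanifold exactly when its integral first
Chern class vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove Hasegawa's theorem on four-dimensional solvmanifolds
\cite[Theorem 1]{H} without the classification of complex surfaces. We
construct the holomorphic coordinates on the universal covering from the
fundamental group.

Throughout, a {\em solvmanifold} is a compact quotient $D\backslash G$ of a
simply connected solvable Lie group $G$ by a closed subgroup $D$. A complex
structure on it is {\em left-invariant} if the projection $G\to D\backslash G$
is holomorphic for some left-invariant complex structure on $G$. Complex
surfaces are compact and connected, and coverings are unramified.

\begin{theorem}
For a complex surface $S$ the following conditions are equivalent.
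\begin{enumerate}
\item[(a)] $S$ is homotopy equivalent to a solvmanifold.
\item[(b)] $S$ is diffeomorphic to a solvmanifold.
\item[(c)] $S$ is a complex torus, a hyperelliptic surface, a primary Kodaira
surface, a secondary Kodaira surface with $c_1(S)=0$ in $H^2(S,\Z)$, or an
Inoue surface of type $S^0$, $S^+$ or $S^-$.
\item[(d)] $S$ is biholomorphic to a solvmanifold with a left-invariant
complex structure.
\end{enumerate}
\end{theorem}

The list in \cite{H} carries no condition on $c_1$. The secondary Kodaira
surfaces constructed there all satisfy this condition, but with the usual
definition of these surfaces it cannot be omitted (see Example 1). Apart from
this necessary correction, Theorem 1 contains the whole of Hasegawa's
statement. For type $S^-$ we obtain left-invariance on the surface itself, and
not only on a double covering.

The proof in \cite{H} runs through the Enriques--Kodaira classification. In
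class VII it quotes Bogomolov's theorem \cite{Bo} that a surface with $b_1=1$
and $b_2=0$ is a Hopf or an Inoue surface. That theorem is proved either with
Hermite--Einstein metrics \cite{LYZ, T} or by a study of affine holonomy groups
\cite{Bo, BBK}. Both routes rely in addition on Kodaira's results on surfaces
with curves \cite{K2} and on Inoue's classification of foliated surfaces
without curves \cite{I}.

None of these theorems is needed here. If $b_1\ge 2$, the periods of the
holomorphic $1$-forms map $S$ isomorphically onto a torus or make it an
elliptic bundle (see Section 5). If $b_1=1$ for all finite coverings, then
$\pi_1(S)=\Lambda\rtimes\Z$ with $\Lambda$ nilpotent. In this case residual
finiteness shows that $S$ has no curves. The Riemann--Roch formula then turns
two eigen-coordinates of $\Lambda$ into holomorphic functions on the universal
covering, and a path-lifting argument and Stokes' formula show that they are
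Inoue's coordinates (see Section 6). Left-invariance is read off from the
deck transformations, with no computation on Lie algebras (see Section 3).

Several ingredients are borrowed. The division into types II and III is that
of \cite{H}. The normal forms and transitive groups of Section 3 are classical
\cite{K1, K2, I, W, H}. The use of adjunction and of the Riemann--Roch formula
for flat line bundles in class VII goes back to Kodaira and Inoue, and the
search for an affine structure to Bogomolov. Lemma 3 is in the spirit of
Fried's work on similarity manifolds \cite{F}. The positive pluriharmonic
function produced in Lemma 4 is the one by which Brunella \cite{Br}
characterizes Inoue surfaces; we do not use his theorem.

\section{Fundamental results on solvmanifolds and complex surfaces}

Besides the Riemann--Roch, Noether and adjunction formulas and Serre duality,
we use the following standard results. We write $e$ for the Euler number and
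$K$ for the canonical bundle.

\begin{list}{}{\topsep=5pt \leftmargin=10pt \itemindent=10pt \itemsep=3pt}
\item[(F1)] A solvmanifold of dimension $n$ fibers over a torus $T^k$,
$k\ge1$, with a nilmanifold as fiber (Mostow \cite{M}). Thus it is aspherical,
$e=0$, and its fundamental group is an extension
$$1\to\Lambda\to\Gamma\to\Z^k\to0,$$
where $\Lambda$ is finitely generated, torsion-free and nilpotent of rank
$n-k$. The group $\Gamma$ is torsion-free and polycyclic of rank (Hirsch length)
$n$. In particular it is residually finite \cite[Ch.~1]{Se}, and
$k\le b_1\le n$. Finite coverings of solvmanifolds are solvmanifolds.

\item[(F2)] Such a group $\Lambda$ is a lattice in a simply connected
nilpotent Lie group $N$, to which its automorphisms extend (Malcev; see
\cite[Ch.~II]{R}). In rank $3$, $N$ is $\R^3$ or the Heisenberg group.

\item[(F3)] On a complex surface the holomorphic $1$-forms are closed and form
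a space of dimension $\lfloor b_1/2\rfloor$. The real and imaginary parts of a
basis are independent in $H^1(S,\R)$. If $b_1$ is odd, the intersection form is
negative definite on the classes of real closed $(1,1)$-forms
\cite[Ch.~IV, \S2]{BHPV}.

\item[(F4)] Let $S\to B$ be a holomorphic map onto a smooth curve, with
connected fibers $F_b$ and general fiber $F$. Then
$$e(S)=e(B)e(F)+\sum_b\big(e(F_b)-e(F)\big).$$
The term of a singular fiber is positive, unless that fiber is a multiple of a
smooth elliptic curve, when it is zero \cite[Ch.~III, \S11]{BHPV}.

\item[(F5)] For such a map, van Kampen's theorem gives an exact sequence
$$\pi_1(F)\to\pi_1(S)\to\pi_1^{orb}(B)\to1,$$
where the multiple fibers define the orbifold points (see \cite{CKO}). If
$\pi_1^{orb}(B)$ is infinite, it has a subgroup of finite index which is the
fundamental group of a compact Riemann surface of genus $h\ge1$. It is infinite
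with $h\ge2$ if $B$ has genus at least $2$, or has genus $1$ and there is a
multiple fiber \cite[\S2]{Sc}.
\end{list}

We denote by $\tS$ the universal covering of a surface $S$, and by $\Gamma$
its group of deck transformations.

\section{Complex surfaces as solvmanifolds}

\begin{proposition}
Every surface listed in {\rm (c)} satisfies {\rm (d)}. A secondary Kodaira
surface which satisfies {\rm (a)} has $c_1=0$ in $H^2(S,\Z)$.
\end{proposition}

Suppose that $\Gamma$ lies in a solvable Lie group $G$ acting holomorphically
and simply transitively on $\tS$. Then an orbit map gives $G$ a left-invariant
complex structure, and $S=\Gamma\backslash G$. We find such a group in every
case except $S^-$, where a larger group is used.

\medskip
\noindent (1) {\bfseries\emph{Complex tori.}} Take $G=\C^2$.

\medskip
\noindent (2) {\bfseries\emph{Hyperelliptic and primary Kodaira surfaces.}}
These are the holomorphic fiber bundles over an elliptic curve $B=\C/\Pi$ with
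elliptic fiber, having $b_1=2$ and $b_1=3$ respectively
\cite[Ch.~V, \S5]{BHPV}. The bundle becomes trivial over $\C$. Hence $\tS=\C^2$
and
$$\gamma(w,z)=\big(w+a,\ \varepsilon(a)z+h_\gamma(w)\big),\qquad
a=a_\gamma\in\Pi,$$
where $\varepsilon$ is a unitary character of $\Pi$, and $h_\gamma$ is entire
and is constant when $a=0$.

The derivatives $h'_\gamma$ therefore form a cocycle of $\Pi$. Its class lies in
$H^1(B,L)$, where $L$ is the flat line bundle defined by $\varepsilon$. This
group vanishes if $\varepsilon\ne1$, and is spanned by the cocycle
$a\mapsto\bar a$ if $\varepsilon=1$. Replacing $z$ by $z-f(w)$ changes
$h'_\gamma$ by the coboundary of $f'$. So we may assume that
\begin{equation}\label{bundle}
\gamma(w,z)=\big(w+a,\ \varepsilon(a)z+\kappa\bar a w+c\big),
\end{equation}
where either $\kappa=0$, or $\varepsilon=1$ and (after scaling $z$) $\kappa=1$.
Extend $\varepsilon$ to a continuous unitary character of $\C$, trivially if
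$\varepsilon=1$. The maps \eqref{bundle} with $(a,c)\in\C^2$ form the required
group $G$.

If $\kappa=0$, the flat K\"ahler metric descends to $S$, so $b_1$ is even. If
$\kappa=1$, put $\varphi=2\re z-|w|^2$. The closed forms $\re dw$, $\im dw$,
$d\varphi$ descend to $S$ and are pointwise independent, so $b_1\ge3$. Thus
hyperelliptic surfaces are K\"ahler, and primary Kodaira surfaces have
$\kappa=1$.

\medskip
\noindent (3) {\bfseries\emph{Secondary Kodaira surfaces.}}
These are the quotients $S$, with $b_1=1$, of a primary Kodaira surface
$S'=\Gamma'\backslash\C^2$ by a finite group acting freely. Take coordinates as
in (2). By (F3), $dw$ spans the holomorphic $1$-forms on $S'$, so each
$\gamma\in\Gamma$ satisfies $\gamma^*w=\zeta w+a$ with $|\zeta|=1$.

The form $\beta=dz-\bar w\,dw$ descends to $S'$, and $d\beta=dw\wedge d\bar w$
is $\Gamma$-invariant. The average of $\beta$ over $\Gamma/\Gamma'$ thus differs
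from $\beta$ by a closed $(1,0)$-form, that is, by a constant multiple of $dw$.
After adding a multiple of $w$ to $z$ we have $\gamma^*\beta=\beta$, which means
\begin{equation}\label{kodaira}
\gamma(w,z)=(\zeta w+a,\ z+\bar a\zeta w+c).
\end{equation}
The maps \eqref{kodaira} with $|\zeta|=1$ form a solvable group. On it $\zeta$
and $T=2\re c-|a|^2$ are homomorphisms, since $\gamma^*\varphi=\varphi+T$. As $S$
is compact and $b_1=1$, the group $T(\Gamma)$ is infinite cyclic, and
$\Lambda=\Gamma\cap\ker T$ is the preimage of the torsion of $H_1(S,\Z)$.
Moreover $\gamma^*(dw\wedge dz)=\zeta\,dw\wedge dz$, so $K$ is flat with
character $\zeta^{-1}$. A flat line bundle has integral Chern class zero exactly
when its character is trivial on the torsion of $H_1$. Hence
\begin{equation}\label{criterion}
c_1(S)=0\iff\zeta=1\ \text{on}\ \Lambda .
\end{equation}

If this holds, then $\zeta=e^{i\theta T}$ on $\Gamma$ for some $\theta\in\R$. The
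maps \eqref{kodaira} satisfying this equation form the required group $G$, for
there is exactly one of them for each $(a,c)\in\C^2$.

Conversely, if $S$ satisfies (a), then $k=1$ in (F1) and $\Lambda$ is nilpotent.
Since $a(\Gamma')$ has rank $2$ and $T(\Gamma')$ has rank $1$, some
$\delta\in\Lambda\cap\Gamma'$ has $a_\delta\ne0$. For $\gamma\in\Lambda$, the
$n$-fold commutator $[\gamma,[\gamma,\dots,[\gamma,\delta]\dots]]$ translates
$w$ by $(\zeta_\gamma-1)^na_\delta$. Therefore $\zeta_\gamma=1$, and $c_1(S)=0$.

\medskip
\noindent (4) {\bfseries\emph{Inoue surfaces of type $S^0$.}}
Let $\HH$ be the upper half plane. An Inoue surface is the quotient of
$\HH\times\C$ by a group $\Lambda\rtimes\langle g\rangle$ described here or in
(5), acting freely and properly discontinuously (\cite{I}; see also
\cite[\S2]{KT}). For type $S^0$, $\Lambda$ is a lattice in the translation
group $\R\times\C$, normalized by $g(w,z)=(\lambda w,\mu z)$, where $\lambda>1$,
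$\mu\notin\R$ and $\lambda|\mu|^2=1$. Fix a logarithm of $\mu$, and let $G$
consist of the maps
$$(w,z)\mapsto(\lambda^sw+a,\ \mu^sz+c),\qquad s,a\in\R,\ c\in\C.$$

\medskip
\noindent (5) {\bfseries\emph{Inoue surfaces of type $S^\pm$.}}
Now $\Lambda$ is a lattice in the Heisenberg group of maps
$(w,z)\mapsto(w+a,z+bw+c)$ with $a,b,c\in\R$. It is normalized by
$g(w,z)=(\lambda w,z+\tau)$ for $S^+$, and by $g(w,z)=(\lambda w,-z)$ for
$S^-$, where $\lambda>1$ and $\tau\in\C$. For $S^+$ let $G$ consist of the maps
$$(w,z)\mapsto(\lambda^sw+a,\ z+bw+c+s\tau),\qquad s,a,b,c\in\R.$$

For $S^-$ let $R_s$ be the real rotation matrix of angle $\pi s$. The maps
$$(w,{\bf z})\mapsto(\lambda^sw+a,\ R_s{\bf z}+{\bf b}w+{\bf c}),\qquad
s,a\in\R,\ {\bf b},{\bf c}\in\R^2,$$
form a solvable group $G$ acting simply transitively on $\HH\times\C^2$. Let $D$
consist of the elements with $s\in\Z$ whose action on $(w,z_1)$ belongs to
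$\Gamma$. The kernel of $D\to\Gamma$ acts by $z_2\mapsto z_2+b_2w+c_2$. Since
$w\notin\R$, it is transitive on each fiber of the holomorphic projection
$(w,z_1,z_2)\mapsto(w,z_1)$. So $S=D\backslash G$, and $G\to S$ is holomorphic.
This proves Proposition 1. \hfill$\Box$

\section{An example}

\begin{example}
Let $\Gamma$ consist of the maps \eqref{kodaira} with
$$\zeta=\pm1,\qquad a\in\Z[i],\qquad
c\in\tfrac12|a|^2+\tfrac{i}{4}(1-\zeta)+\Z[i].$$
The composition law is
$(\zeta,a,c)(\zeta',a',c')=(\zeta\zeta',\,a+\zeta a',\,c+c'+\bar a\zeta a')$, so
$\Gamma$ is a group. Its elements with $\zeta=1$ define a primary Kodaira
surface $S'$. The square of an element with $\zeta=-1$ translates $z$ by
$2c-|a|^2$, whose imaginary part is odd. Hence $\Gamma$ acts freely on $\C^2$.
The invariant part of $H^1(S',\R)$ is spanned by $d\varphi$, so
$S=\Gamma\backslash\C^2$ is a secondary Kodaira surface.

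The element $(w,z)\mapsto(-w,z+i/2)$ has $T=0$ and $\zeta=-1$. By
\eqref{criterion} and Proposition 1, $c_1(S)\ne0$ and $S$ is not homotopy
equivalent to any solvmanifold.
\end{example}

\section{Solvmanifolds with $b_1\ge2$}

\begin{proposition}
If $S$ satisfies {\rm (a)} and $b_1\ge2$, then $S$ is a complex torus, a
hyperelliptic surface or a primary Kodaira surface.
\end{proposition}

\begin{proof}
If $b_1=4$, then $\Gamma=\Z^4$ by (F1). By (F3) the periods of the holomorphic
$1$-forms form a lattice in $\C^2$. Integration gives a holomorphic map from $S$
to a complex torus which is bijective on $\pi_1$, and so is a homotopy
equivalence. It has degree one and is therefore a composition of blow-downs.
Both Euler numbers vanish, so it is an isomorphism.

Let $b_1=2$ or $3$, and let $\alpha\ne0$ be a holomorphic $1$-form. We claim that
the plane $V\subset H^1(S,\R)$ spanned by $\re\alpha$ and $\im\alpha$ is defined
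over $\Q$. This is clear if $b_1=2$. If $b_1=3$, then $\Gamma$ is an extension of
$\Z^3$ by $\Z$. By the five-term exact sequence, the kernel of the cup product
$$\textstyle\bigwedge^2H^1(S,\R)=H^2(\Z^3,\R)\longrightarrow
H^2(\Gamma,\R)=H^2(S,\R)$$
has dimension at most one, and it is defined over $\Q$. The form
$i\alpha\wedge\bar\alpha$ has square zero, so it is exact by (F3). The kernel is
thus $\bigwedge^2V$, which proves the claim.

The periods of $\alpha$ therefore form a lattice, and $S$ maps onto an elliptic
curve. Let $S\to B$ be the Stein factorization. Since $\Gamma$ is solvable, (F5)
shows that $B$ is elliptic and that no fiber is multiple. Since $e(S)=0$, (F4)
shows that no fiber is singular. The fundamental group of a fiber is then the
kernel of $\Gamma\to\pi_1(B)$, which is polycyclic of rank $2$, so the fibers are
elliptic. Their $j$-invariant is holomorphic on $B$, hence constant. Thus
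$S\to B$ is a holomorphic fiber bundle with elliptic base and fiber.
\end{proof}

\section{Solvmanifolds with $b_1=1$}

\begin{proposition}
If $S$ satisfies {\rm (a)} and every finite covering of $S$ has $b_1=1$, then
$S$ is an Inoue surface.
\end{proposition}

We keep these hypotheses throughout the section. From $e=0$ we get $b_2=0$, so
all intersection numbers vanish and $p_g=0$. Noether's formula gives
$\chi(\cO)=0$, whence $h^1(\cO)=1$. By (F3) there is no nonzero holomorphic
$1$-form. All this holds equally for the finite coverings of $S$.

\begin{lemma}
$S$ contains no curves.
\end{lemma}

\begin{proof}
The squares in $\Gamma$ generate a subgroup of finite index. It is not abelian,
since no finite covering has $b_1=4$. By residual finiteness, $\Gamma$ has a
finite quotient $Q$ in which two squares do not commute. Then $Q$ has no abelian
subgroup of index at most $2$. Let $S'\to S$ be the covering with group $Q$.

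An irreducible curve $C\subset S$ has arithmetic genus one by adjunction. It is
therefore elliptic, or rational with one node or cusp, and $\pi_1(C)$ is
abelian. So its preimage $C'\subset S'$ has at least three connected components,
each again of arithmetic genus one. The sequence
$0\to K\to K(C')\to\omega_{C'}\to0$ on $S'$ gives
$$h^0(K(C'))\ge3-h^1(K)=2.$$

We obtain a pencil of curves on $S'$. Its moving part has no base points,
because intersection numbers vanish. By Stein factorization we get a map
$S'\to B$ as in (F4), whose general fiber is elliptic by adjunction. Since
$\pi_1(S')$ has rank $4$, (F5) shows that $\pi_1^{orb}(B)$ is infinite, and then
that some finite covering of $S'$ has $b_1\ge2$. This is a contradiction.
\end{proof}

By (F1), $\Gamma=\Lambda\rtimes\langle g\rangle$ with $\Lambda$ of rank $3$. Let
$N\supset\Lambda$ be as in (F2). Conjugation by $g$ acts on $N/[N,N]$ by an
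integral matrix of determinant $\pm1$. No eigenvalue is an $n$-th root of unity,
for otherwise $\Lambda\rtimes\langle g^n\rangle$ would have $b_1\ge2$. This
leaves two possibilities.

\begin{list}{}{\topsep=5pt \leftmargin=10pt \itemindent=10pt \itemsep=3pt}
\item[{[Type II]}] $N=\R^3$. The characteristic polynomial is an irreducible
cubic. Its roots $\lambda,\mu,\nu$ are distinct, $|\lambda\mu\nu|=1$, and none of
them has modulus $1$. We put $\eta=0$.
\item[{[Type III]}] $N$ is the Heisenberg group. The two eigenvalues
$\lambda,\nu$ are real and not $\pm1$, and $g$ acts on the center by
$\mu=\lambda\nu=\pm1$. We put $\eta=1$.
\end{list}

In both cases $g$ has three distinct eigenvalues on the Lie algebra of $N$.
Diagonalizing, we identify the complexification $N_\C$ with $\C^3$ in such a way
that $\Lambda$ acts by left translations and $g$ by conjugation as follows:
\begin{equation}\label{law}
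\begin{aligned}
\gamma(w,z,x)&=(w+a,\ z+\eta bw+c,\ x+b)\qquad(\gamma\in\Lambda),\\
g(w,z,x)&=(\lambda w,\ \mu z,\ \nu x).
\end{aligned}
\end{equation}
We arrange that, on $N$, the coordinate of a real eigenvalue is real and the
coordinates of conjugate eigenvalues are conjugate. We are free to permute
$\lambda,\mu,\nu$ in type II, and $\lambda,\nu$ in type III. Fix also a smooth
$\Lambda$-invariant function $t:\tS\to\R$ with $g^*t=t+1$.

\begin{lemma}
For a suitable order of the eigenvalues there is a local biholomorphism
$\Phi=(w,z):\tS\to\C^2$ such that
$$\gamma^*w=w+a,\quad\gamma^*z=z+\eta bw+c\quad(\gamma\in\Lambda),\qquad
g^*w=\lambda w,\quad g^*z=\mu z+\tau,$$
where $\tau$ is a constant which is zero unless $\mu=1$.
\end{lemma}

\begin{proof}
For $\rho\in\C^*$ let $L_\rho$ be the flat line bundle on $S$ whose sections are
the $\Lambda$-invariant functions $f$ on $\tS$ with $g^*f=\rho f$. By Lemma 1, a
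line bundle with a nonzero holomorphic section is trivial. If $f$ trivializes
$L_\rho$, then $df/f$ is a holomorphic $1$-form on $S$, so $f$ is constant and
$\rho=1$. Hence the $L_\rho$ are pairwise non-isomorphic. Since $\chi(L_\rho)=0$,
Serre duality gives
$$H^1(S,L_\rho)=0\quad\text{unless }\rho=1\text{ or }L_\rho\cong K.$$
Also $L_{-1}\not\cong K$, because $p_g=0$ on the double covering defined by
$L_{-1}$. We can therefore order the eigenvalues so that $H^1(S,L_\lambda)=0$,
and $H^1(S,L_\mu)=0$ unless $\mu=1$.

By a partition of unity there is a smooth function $w_0$ on $\tS$ which
transforms like the first coordinate in \eqref{law}. Then $\dbar w_0$ is a
$\dbar$-closed form on $S$ with values in $L_\lambda$. Subtracting a smooth
section of $L_\lambda$ from $w_0$, we get a holomorphic function $w$ with the
same transformation law.

Next choose smooth functions $z_0$ and $x$ such that $(w,z_0,x):\tS\to\C^3$ is
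equivariant for \eqref{law}. As $w$ is holomorphic, $\dbar z_0$ is a
$\dbar$-closed form with values in $L_\mu$. If $\mu\ne1$, we correct $z_0$ as
before. If $\mu=1$, note that $\dbar t$ spans $H^1(S,\cO)$: if $\dbar t=\dbar f$
with $f$ a function on $S$, then $d(t-f)$ would be a nonzero holomorphic $1$-form
on $S$. So $z=z_0+\tau t-f$ is holomorphic for a suitable constant $\tau$ and a
suitable function $f$ on $S$.

The map $(w,z,x)$ is $\Lambda$-equivariant. It induces a homotopy equivalence
$\Lambda\backslash\tS\to\Lambda\backslash N_\C$, since both spaces are
aspherical with fundamental group $\Lambda$. The closed invariant form
$dw\wedge dz\wedge dx$ on $N_\C$ has nonzero integral over $\Lambda\backslash N$,
so its pull-back is not exact on $\Lambda\backslash\tS$. In particular
$dw\wedge dz$ is not identically zero on $\tS$. It is a holomorphic section of
$K\otimes L_{\lambda\mu}$, so it has no zeros by Lemma 1.
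\end{proof}

\begin{lemma}
In type {\rm II}, $|\lambda|$ and $|\mu|$ lie on opposite sides of $1$.
\end{lemma}

\begin{proof}
Otherwise, replacing $g$ by $g^{-1}$ if necessary, both exceed $1$. As
$|\lambda\mu\nu|=1$, either $\lambda$ and $\mu$ are real or $\mu=\bar\lambda$.
Accordingly the translation vectors $(a,c)$ of $\Lambda$ lie in the real plane
$P=\R^2$ or $P=\{z=\bar w\}$, which is preserved by $g$.

Let $U:\tS\to\C^2/P\cong\R^2$ be the submersion induced by $\Phi$. It is
$\Lambda$-invariant, and $g$ acts on it by an expanding linear map. Since
$\{0\le t\le1\}$ is compact modulo $\Lambda$, we have $U\to0$ uniformly as
$t\to-\infty$. The set $\Omega=\{U\ne0\}$ is connected, as its complement is
empty or a submanifold of real codimension two.

We claim that $\Phi:\Omega\to\C^2\setminus P$ is a covering. Consider a smooth
path $[0,1]\to\C^2\setminus P$ and a lift of it over an interval $[0,r)$. Along
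the lift $U$ stays away from $0$, so $t$ is bounded below. The lift therefore has
finite length in the metric
$$|\lambda|^{-2t}|dw|^2+|\mu|^{-2t}|dz|^2,$$
which is $\Gamma$-invariant and hence complete. So the lift extends to $r$. A
local diffeomorphism which lifts all smooth paths is a covering, and the claim
follows.

Consequently $\Omega\cong P\times\Sigma$, where $\Sigma$ is a connected covering
of $\R^2\setminus\{0\}$. The points of $\Sigma$ are the components of the fibers
of $U|_\Omega$. Thus $\Gamma$ acts on $\Sigma$, and $\Lambda$ acts through the
deck group of $\Sigma$, which is cyclic. The kernel of the latter action is
normal in $\Gamma$ and has rank at least $2$. It has rank $3$, because the
characteristic polynomial of $g$ is irreducible. So $\Z^3$ acts freely and
properly discontinuously by translations on each plane $P\times\{\sigma\}$,
which is impossible.
\end{proof}

In type II, Lemma 3 shows that $\lambda$ and $\mu$ are not conjugate, so one of
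them is real. Interchanging $w$ and $z$ if necessary, we assume that $\lambda$ is
real, and that $\big|\log|\mu|\big|\ge\big|\log|\lambda|\big|$ if $\mu$ is real
too. Then $|\lambda|^s|\mu|^2=1$, where $s=1$ if $\mu\notin\R$ and $s\ge2$ if
$\mu\in\R$. In both types $\lambda$ and the numbers $a$ are now real.

\begin{lemma}
The function $\im w$ has no zeros. In type {\rm II}, $\mu$ is not real.
\end{lemma}

\begin{proof}
Write $w=v+iu$ and $z=p+iy$, so that $u,v,p,y$ are local coordinates on $\tS$.
Let $S'$ be the double covering with group $\Lambda\rtimes\langle g^2\rangle$.
This group multiplies $u$ by positive constants. So $\{u\ge0\}$ descends to a
compact region $X\subset S'$, whose smooth boundary $Y$ is the image of
$\{u=0\}$.

{\em Type II.} The form $\Xi=u^{s-1}\,dv\wedge dp\wedge dy$ descends to $X$,
because $|\lambda|^s|\mu|^2=1$. If $s\ge2$, it is of class $C^1$ and vanishes on
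$Y$, while
$$d\Xi=(s-1)u^{s-2}\,du\wedge dv\wedge dp\wedge dy$$
is a volume form of constant sign in the interior of $X$. By Stokes' formula $u$
is nowhere positive. The same argument applies to $-w$, so $u\equiv0$, which is
absurd. Hence $s=1$ and $\mu\notin\R$. Now $\Xi$ is closed, and it restricts to a
volume form on $Y$ of constant sign for the boundary orientation. By Stokes'
formula $Y$ is empty.

{\em Type III.} On $\{u=0\}$ the function $y$ and the form $dv\wedge dp$ are
$\Lambda$-invariant, since $a,b,c$ are real. The element $g^2$ adds $q=2\im\tau$
to the former and multiplies the latter by $\lambda^2$. If $q=0$, then $y$
descends to a function without critical points on the closed manifold $Y$. If
$q\ne0$, define $r\ne0$ by $e^{rq}\lambda^2=1$. Then $e^{ry}\,dv\wedge dp$
descends to $Y$, and its differential is an exact volume form. In either case
$Y$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition 3]
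By Lemma 4, $\im w$ has constant sign, and so $\lambda>0$. Replacing $w$ by $-w$
and $g$ by $g^{-1}$ where necessary, we have $\im w>0$ and $\lambda>1$. The
formulas of Lemma 2 now identify $\Gamma$ with one of the groups in (4) or (5) of
Section 3. They give type $S^0$ if $\eta=0$, and type $S^\pm$ if $\eta=1$ and
$\mu=\pm1$. Thus $\Phi$ induces a local biholomorphism from $S$ to the Inoue
surface $\Gamma\backslash(\HH\times\C)$. It is a covering because $S$ is compact,
and it is bijective on fundamental groups. Hence it is an isomorphism.
\end{proof}

\section{Proof of Theorem 1}

The implications (d)$\Rightarrow$(b)$\Rightarrow$(a) are trivial, and
(c)$\Rightarrow$(d) is part of Proposition 1.

Assume (a). If $b_1(S)\ge2$, we apply Proposition 2. If all finite coverings of
$S$ have $b_1=1$, we apply Proposition 3. In the remaining case $b_1(S)=1$, and
some finite covering $S'$, which we may take to be Galois, has $b_1\ge2$. The
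surface $S'$ is not K\"ahler, for otherwise averaging would give a K\"ahler metric
on $S$ and $b_1(S)$ would be even. By Proposition 2 and part (2) of Section 3,
$S'$ is a primary Kodaira surface. Therefore $S$ is a secondary Kodaira surface,
and $c_1(S)=0$ by Proposition 1. This gives (c) in every case. \hfill$\Box$

\end{document}
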